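\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ms}{\mathfrak s}
\newcommand{\me}{\widetilde\alpha}
\newcommand{\Vt}{\widetilde V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A gap theorem for the minimal exponent]
{A gap theorem for the minimal exponent of homogeneous affine hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

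\section{Introduction}

In \cite{EM}, L.~Ein and M.~Musta\c{t}\u{a} determined how singular a cone
can be, given its degree and the dimension of its singular locus. Let
$Z\subset\Af^n$ be the complex hypersurface defined by a form $F$ of degree
$d\geq 2$, and put
$$r=\dim\Sing(Z),\qquad N=n-r.$$
Call $Z$ a \emph{cylinder} if $Z=T\times\Af^r$ in suitable linear
coordinates. They proved that $\lct(Z)\geq\min\{N/d,1\}$ and that, for $d>N$,
equality characterizes cylinders. This settled a conjecture of Cheltsov and
Park \cite{CP}, and was extended to homogeneous ideals in \cite{dFEM}.

When $d\leq N$ the threshold is always $1$. It is then natural to use Saito's
minimal exponent $\me(Z)$, the negative of the largest root of
$b_F(s)/(s+1)$, which satisfies $\lct(Z)=\min\{\me(Z),1\}$. Musta\c{t}\u{a}
and Popa \cite[Theorem~E]{MP2} showed that $\me(Z)\geq N/d$ in every degree;
see \cite{Pa} for related bounds. Cylinders attain this value.

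In this note we show that cylinders are the only case of equality in every
degree, and that all other cones exceed the bound by an amount that does not
depend on the dimension. Every quadric is a cylinder, so we assume $d\geq3$.

\begin{theorem}\label{main1}
If $Z$ is not a cylinder, then
$$\me(Z)\geq\frac Nd+\frac1{2d(d-1)}.$$
In particular, $\me(Z)=N/d$ if and only if $Z$ is a cylinder.
\end{theorem}

In the range of degrees treated in \cite{EM}, we find the optimal gap and all
the hypersurfaces that attain it.

\begin{theorem}\label{main2}
If $d>N\geq2$ and $Z$ is not a cylinder, then
$$\lct(Z)\geq\frac Nd+\frac{d-2}{d(d-1)^2}.$$
Equality holds if and only if, in suitable linear coordinates,
\begin{equation}\label{extremal}
F=x_0x_1^{d-1}+x_1G(x_1,\ldots,x_N)+B(x_3,\ldots,x_N),
\end{equation}
for forms $G$ and $B$ of degrees $d-1$ and $d$ (with $B=0$ if $N=2$).
\end{theorem}

\begin{remark}
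For all $N\geq2$ and $d\geq3$, the number in Theorem~\ref{main2} is the
minimal exponent of some cone (Proposition~\ref{sharp}). Hence
Theorem~\ref{main1} is optimal for cubics for every $N\geq 2$, and its gap is
within a factor $2(d-2)/(d-1)<2$ of the optimal one in every degree. We
expect the bound in Theorem~\ref{main2} to hold for $\me(Z)$ also when
$4\leq d\leq N$, but we do not prove this.
\end{remark}

\begin{remark}
The smallest thresholds were found by Cheltsov \cite{Ch2} for plane curves,
and by Cheltsov, Park and Won \cite{CPW} for hyperplane sections of smooth
quartic threefolds. For a hyperplane section of a smooth hypersurface of
degree $n\geq3$ in $\PP^n$, the setting of \cite{CP}, we have $r\leq1$. By
Theorem~\ref{main2}, its threshold is at least
$\frac{n-1}n+\frac{n-2}{n(n-1)^2}$ unless it is a cone.
\end{remark}

The main tool for Theorem~\ref{main1} is Proposition~\ref{key}. It allows us
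to assign weights to elements of the microlocal $V$-filtration and to compute
as if the minimal exponent were given by a valuation. We apply it to a
deformation that translates only the top degree part of an affine equation.
The method of combining auxiliary variables, semicontinuity and the
Thom--Sebastiani theorem comes from the work of Loeser and of Dirks and
Musta\c{t}\u{a} on Teissier's conjecture; see \cite{DM}. The proof of
Theorem~\ref{main2} uses Nadel vanishing and arcs.

\section{Minimal exponent computations}

Let $g$ be a nonconstant polynomial on an affine space with coordinate ring
$\OO$. We write $\me_x(g)$ for its minimal exponent at a zero $x$. This is
$\infty$ at smooth points, and we put $\me_x(0)=0$.

The module $\OO[\tau,\tau^{-1}]e^{\tau g}$ carries Saito's microlocal
$V$-filtration (see \cite{Sa1} and \cite[\S1.1]{MSS}; here
$\tau=-\partial_t$). It is decreasing, exhaustive, discrete and left
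continuous. Each $V^\gamma$ is stable under differential operators and under
$\tau\partial_\tau$, we have $\tau V^\gamma=V^{\gamma-1}$, and
$\tau\partial_\tau+\gamma$ is nilpotent on $V^\gamma/V^{>\gamma}$. Let
$\Vt^\gamma(g)$ be the ideal of those $R\in\OO$ such that
$$(R+\tau^{-1}R_1+\cdots+\tau^{-k}R_k)e^{\tau g}\in V^\gamma$$
for some $R_i\in\OO$. It does not change if $g$ is multiplied by a nonzero
constant. Unless we say otherwise, inclusions are meant at the origin, whose
ideal is $\mm$. We use the following facts.

\begin{enumerate}
\item[(V1)] We have $\me_x(g)\geq\gamma$ if and only if $\Vt^\gamma(g)$ is
trivial at $x$, or equivalently $e^{\tau g}\in V^\gamma$ at $x$. For
$0<\gamma\leq1$, $\Vt^\gamma(g)$ is the multiplier ideal of
$g^{\gamma-\eps}$, with $0<\eps\ll1$ (\cite{Sa2}, \cite[\S2.1]{MSS}).
\item[(V2)] Multiplication by $g$, or by a partial derivative of $g$, maps
$\Vt^\gamma(g)$ into $\Vt^{\gamma+1}(g)$. (Apply $\partial_\tau$ or
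$\tau^{-1}\partial_i$.)
\item[(V3)] If $g$ and $h$ vanish at the origin and involve disjoint
variables, then $\Vt^\beta(g)\Vt^\gamma(h)\subset\Vt^{\beta+\gamma}(g+h)$
\cite[(2.2.3)]{MSS}.
\item[(V4)] If $g$ is reduced, then $\Vt^\gamma(g)+(g)$ depends only on the
divisor of $g$. If $L$ is a linear subspace and $g|_L$ is reduced, then
$\Vt^\gamma(g|_L)\subset(\Vt^\gamma(g)+(g))|_L$. These follow from the
comparison with Hodge ideals \cite[Theorem~A$'$]{MP2} and from the
restriction theorem \cite[Theorem~13.1]{MP1}.
\item[(V5)] The minimal exponent does not increase under restriction to a
smooth subvariety. It is lower semicontinuous, both in the point and in
families \cite[Theorem~E]{MP2}.
\end{enumerate}

We also need an analytic description, due to Davis, L\H{o}rincz and Yang (and
to Loeser for isolated singularities). All integrals are taken with respect
to Lebesgue measure.

\begin{theorem}[{\cite[Theorem~1.1]{DLY}}]\label{zeta}
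On a small neighborhood of a zero $x$ of $g$, the largest pole of the
meromorphic family of distributions $|g|^{2s}/\Gamma(s+1)$ is $-\me_x(g)$.
There is no pole if $\me_x(g)=\infty$.
\end{theorem}

Put $E(w)=\exp(w-\bar w)$. For a test function $\varphi$, let
$I(\tau)=\int E(\tau g)\varphi$, where now $\tau\in\CC$. If $I\geq0$, or if
$I$ decays like a negative power of $|\tau|$, then for small $s>0$ we have
\begin{equation}\label{mellin}
\int_\CC I(\tau)|\tau|^{2s-2}\,d\tau
=\frac{\pi\Gamma(s)}{\Gamma(1-s)}\int|g|^{-2s}\varphi.
\end{equation}
This is the formula for the Fourier transform of $|\tau|^{2s-2}$; to justify
it, insert $e^{-\eps|\tau|^2}$ and let $\eps\to0$. Together with
Theorem~\ref{zeta}, it gives:

\begin{enumerate}
\item[(V6)] If $\gamma>\me_0(g)$, then every neighborhood of the origin
supports a test function for which $I(\tau)$ is not $O(|\tau|^{-2\gamma})$.
\end{enumerate}

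We begin with three general lemmas. The first is a standard use of the Euler
vector field.

\begin{lemma}\label{euler}
Let $g$ be a form of degree $d$ in $k$ variables, with $\me_x(g)\geq\gamma$
at all its zeros $x\neq0$. Then
$\mm^j\subset\Vt^{\min\{\gamma,(k+j)/d\}}(g)$ for every $j\geq0$.
\end{lemma}

\begin{proof}
Otherwise, the largest $\beta$ with $\mm^je^{\tau g}\subset V^\beta$ is less
than this minimum. Since $\beta<\gamma$, a power of $\mm$ sends $e^{\tau g}$
into $V^{>\beta}$. Choose a form $P$ of maximal degree $l\geq j$ such that
$Pe^{\tau g}\notin V^{>\beta}$. Then
$$(k+l+d\tau\partial_\tau)Pe^{\tau g}
=\sum_i\partial_i(x_iPe^{\tau g})\in V^{>\beta}.$$
Hence $\beta=(k+l)/d$, a contradiction.
\end{proof}

\begin{lemma}\label{invariance}
Let $\beta=\me_0(g)<\infty$, and let $\mu_1,\ldots,\mu_\nu$ be some of the
coordinates. If $\partial g/\partial\mu_i\in\Vt^{>\beta+1}(g)$ for all $i$,
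then $\me_x(g)\leq\beta$ for all $x$ near $0$ whose other coordinates vanish.
\end{lemma}

\begin{proof}
Since $e^{\tau g}\in V^\beta$, we have $R\in\Vt^{>\beta}(g)$ if and only if
$Re^{\tau g}\in V^{>\beta}$. Let $\partial=\partial/\partial\mu_i$. The
hypothesis gives a function $R'$ such that
$\partial e^{\tau g}\equiv R'e^{\tau g}$ modulo $V^{>\beta}$. Applying
$\partial$ to $Re^{\tau g}$, we see that $\Vt^{>\beta}(g)$ is stable under
$\partial$. This ideal lies in $\mm$, so its elements vanish on the germ of
the $\mu$-subspace. We conclude by (V1).
\end{proof}

The next lemma is an analogue, for oscillatory integrals, of the effective
semicontinuity theorem of Demailly and Koll\'ar \cite{DK}.

\begin{lemma}\label{uniform}
Let $h,P_1,\ldots,P_\nu$ be polynomials, with $h(0)=0$, and put
$h_s=h+\sum s_iP_i$. If $0<\gamma<\me_0(h)$, then there are a closed ball $D$
around the origin and constants $C,l,r_0>0$ such that
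$$\Big|\int E(\tau h_s)\varphi\Big|\leq C\|\varphi\|_{C^l}|\tau|^{-2\gamma}$$
for $|s|\leq r_0$, $|\tau|\geq2$ and all test functions $\varphi$ supported
in $D$.
\end{lemma}

\begin{proof}
Fix $\gamma<\gamma'<\me_0(h)$. Choose $D$ such that every critical point
$x\in D$ of $h$ is a zero of $h$ with $\me_x(h)>\gamma'$. For $k\geq1$,
consider
$$\sum_{j=1}^k\big(h_s(x_j)-h_s(x'_j)\big)$$
as a function of the points $x_j,x'_j$ and of $s$. By (V3) and (V5), its
minimal exponent exceeds $2k\gamma'$ at all its zeros in
$D^{2k}\times\{0\}$. By compactness, the same holds on
$D^{2k}\times\{|s|\leq3r_0\}$ for some $r_0>0$ depending on $k$.

Let $I(s,\tau)$ be the integral in the statement. Let $\psi\geq0$ be a test
function supported in $|s|\leq3r_0$ and equal to $1$ on $|s|\leq2r_0$. Then
$J(\tau)=\int|I(s,\tau)|^{2k}\psi(s)\,ds$ is a nonnegative oscillatory
integral with the above phase. By Landau's theorem, the Mellin transform of a
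nonnegative function converges up to its first real singularity. Thus
\eqref{mellin} and Theorem~\ref{zeta} give
$$\int_{|\tau|\geq1}J(\tau)|\tau|^{4k\gamma'-2}\,d\tau<\infty.$$
The function $I$ is bounded and its gradient in $(s,\tau)$ is $O(|\tau|)$.
If $|I(s,\tau)|=\theta$, then $|I|\geq\theta/2$ on a ball of radius
proportional to $\theta/|\tau|$. Therefore
$\theta^{2k}(\theta/|\tau|)^{2\nu+2}|\tau|^{4k\gamma'-2}$ is bounded for
$|s|\leq r_0$ and $|\tau|\geq2$. For $k$ large, independently of $\varphi$,
this gives $\theta=O(|\tau|^{-2\gamma})$. The dependence on $\varphi$ follows
from the Banach--Steinhaus theorem.
\end{proof}

We now reduce both theorems to isolated singularities. Suppose that $Z$ is
not a cylinder, so that $r\geq1$. Let $L\subset\Af^n$ be a general linear
subspace of dimension $N+1$, and let $Y\subset\PP^N$ be the projectivization
of $Z\cap L$. It has finitely many singular points, which are transversal
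slices of $Z$ at general points of the $r$-dimensional components of
$\Sing(Z)$. None has multiplicity $d$: the points of multiplicity $d$ on $Z$
form a linear space along which $F$ is translation invariant, and $Z$ is not
a cylinder. By (V5) and Lemma~\ref{euler},
\begin{equation}\label{reduction}
\me(Z)\geq\min\Big\{\frac{N+1}d,\ \min_{o\in\Sing(Y)}\me_o(Y)\Big\}.
\end{equation}
If $N=1$, then $\me_o(Y)\geq1/(d-1)$ and Theorem~\ref{main1} follows.

From now on $N\geq2$, and we fix $o\in\Sing(Y)$. In affine coordinates
$y=(y_1,\ldots,y_N)$ centered at $o$, with a general hyperplane at infinity,
$Y$ has an equation
$$f=f_m+\cdots+f_d,\qquad 2\leq m\leq d-1,$$
where $f_j$ is a form of degree $j$, $f_m\neq0$, and $f_d$ defines a smooth
hypersurface in $\PP^{N-1}$. Moreover, $f_{d-1}\neq0$. Indeed, if
$o=(1:0:\cdots:0)$ and the hyperplane at infinity is $x_0=\ell$, then
$f_{d-1}$ is the value at $(\ell(y),y)$ of the nonzero form
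$\partial(F|_L)/\partial x_0$. Our task is to bound
$$A=\me_0(f).$$

The following lemma is a version of Varchenko's semicontinuity theorem
\cite{Va}.

\begin{lemma}\label{monic}
Let $e\in\{d-1,d\}$, and give $x_1,\ldots,x_N$ weight $1/d$ and $u$ weight
$1/e$. Suppose that $g(0)=0$ and
$$g=f_d(x)+\kappa u^e+(\text{terms of weight}<1),\qquad\kappa\neq0.$$
Put $\alpha=N/d+1/e$. Then $\me_0(g)\geq\alpha$. Moreover, for every form
$P(x)$ of degree $j<d$, there is a polynomial $P'(x,u)$ of degree less than
$j$ such that $P+P'\in\Vt^{\alpha+j/d}(g)$.
\end{lemma}

\begin{proof}
Let $\gamma=\alpha+j/d$. The polynomial
$\bar g=s^{de}g(s^{-e}x,s^{-d}u)$ is homogeneous of degree $de$ when $x,u,s$
have degrees $e,d,1$. Thus $\Vt^\gamma(\bar g)$ is a homogeneous ideal. We
have $\bar g|_{s=0}=f_d+\kappa u^e$, and $P\in\Vt^\gamma(f_d+\kappa u^e)$ by
Lemma~\ref{euler} and (V3). Apply (V4) and take the component of degree
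$ej<de$. This gives a homogeneous polynomial $P+sP''$ that lies in
$\Vt^\gamma(\bar g)$ globally. Since $d\geq e$, the polynomial
$P'=P''|_{s=1}$ has ordinary degree less than $j$.

Where $s\neq0$, the divisor of $\bar g$ is the product of that of $g$ with
$\CC^*$. Hence $P+P'\in\Vt^\gamma(g)+(g)$ by (V4). For $j=0$ this says that
$\me_0(g)\geq\alpha$. Then $g\in\Vt^{\alpha+1}(g)$ by (V2), and the assertion
follows for all $j$.
\end{proof}

\begin{definition}
Let $g,Q_1,\ldots,Q_k\in\CC[x]$ vanish at the origin, and let
$c_i\in\QQ\cap(0,1)$. The family $(Q_i,c_i)$ is \emph{$\beta$-admissible for
$g$} if
$$\me_0\big(g(x)+H(x,Q(x),z)\big)\leq\beta+\sum t_j$$
for every finite set of new variables $z_j$ with weights $t_j\in(0,1)$, and
every polynomial $H(x,q,z)$ whose monomials all have weight $>1$. Here $x$
has weight $0$ and $q_i$ has weight $c_i$.
\end{definition}

The following is immediate from the definition.

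\begin{enumerate}
\item[$(*)$] Let $(Q_i,c_i)$ be $A$-admissible for $f$, and let $u$ be a
variable of weight $t\in\QQ\cap(0,1)$. If all monomials of $H(y,q,u)$ have
weight $>1$, then $(u,t)$ is $(A+t)$-admissible for $f+H(y,Q(y),u)$.
\end{enumerate}

We write $\rho=|\tau|$ and $\rho^cQ=(\rho^{c_i}Q_i)_i$.

\begin{lemma}\label{criterion}
Let $Q_i\in\CC[y]$ vanish at $0$, and let $c_i\in\QQ\cap(0,1)$. Suppose that
for every $\eps>0$ and every closed ball $U$ around $0$ there are a sequence
$\tau\to\infty$ and smooth functions $a_\tau(y,q)$ such that:
\begin{enumerate}
\item[(i)] $a_\tau$ is supported in $U\times\{|q|\leq\rho^\eps\}$;
\item[(ii)] each derivative of $a_\tau$ of order $l$ in $q$, and of any order
in $y$, is $O(\rho^{l\eps})$;
\item[(iii)] $\big|\int E(\tau f)\,a_\tau(y,\rho^cQ(y))\,dy\big|
\geq\rho^{-2A-\eps}$.
\end{enumerate}
Then $(Q_i,c_i)$ is $A$-admissible for $f$. In particular, the empty family
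is $A$-admissible for $f$.
\end{lemma}

\begin{proof}
Let $h=f+H(y,Q,z)\neq0$ be as in the definition, and let
$0<\gamma<\me_0(h)$. Let $D$ be given by Lemma~\ref{uniform} for $h$ and the
polynomials $Q_i,z_j$, whose number we denote by $\nu$. Choose $U$, and a
test function $\chi_0(z)$ equal to $1$ near $0$, such that
$U\times\operatorname{supp}\chi_0\subset D$. Let $\chi(z)$ be a test function
of integral $1$, and put
$$b_\tau(y,q,w)=a_\tau(y,q)\,\chi(w)\,
E\big(-\tau H(y,\rho^{-c}q,\rho^{-t}w)\big).$$
By (iii), for large $\rho$ the integral
$$J=\int E(\tau h)\,b_\tau(y,\rho^cQ,\rho^tz)\,\chi_0(z)\,dy\,dz$$
satisfies $|J|\geq\rho^{-2A-2\sum t_j-\eps}$.

If $\eps$ is small, the weight condition shows that all derivatives of
$\tau H(y,\rho^{-c}q,\rho^{-t}w)$ are bounded on the support of $b_\tau$. By
Fourier inversion, write
$b_\tau=\int\widehat b_\tau(y,\xi)E(\xi\cdot(q,w))\,d\xi$. From (i) and (ii)
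we get
$$\|\widehat b_\tau(\cdot,\xi)\|_{C^l}
\leq C_{l,k}\,\rho^{2\nu\eps}(1+\rho^{-\eps}|\xi|)^{-k}
\quad\text{for all }l,k.$$
Hence the contribution of $|\xi|>\rho^{2\eps}$ to $J$ decays faster than any
power of $\rho$. For $|\xi|\leq\rho^{2\eps}$ we have
$$\xi\cdot(\rho^cQ,\rho^tz)=\tau\Big(\sum s_iQ_i+\sum s'_jz_j\Big),$$
where $s,s'\to0$ uniformly, since $c_i,t_j<1$ and $\eps$ is small.
Lemma~\ref{uniform} now gives $J=O(\rho^{-2\gamma+4\nu\eps})$. Letting
$\eps\to0$, we obtain $\gamma\leq A+\sum t_j$, as required. For the empty
family, the hypothesis holds by (V6).
\end{proof}

\begin{proposition}\label{key}
Let $g\in\CC[y,u]$ satisfy $g(y,0)=f$, and suppose that $(u,t)$ is
$(A+t)$-admissible for $g$, with $t<1/2$. Let $\alpha\leq\me_0(g)$, and let
$R_1,\ldots,R_k$ be polynomials with $R_i\in\Vt^{\alpha+a_i}(g)$ and
$a_i\leq1/2$. If $c_i$ are rational numbers such that
$$0<c_i<a_i-(A+t-\alpha),$$
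then the family $(R_i(y,0),c_i)$ is $A$-admissible for $f$.
\end{proposition}

\begin{proof}
We have $\alpha\leq\me_0(g)\leq A+t<\alpha+a_i$. Thus $c_i<1/2$ and
$R_i(0)=0$. Put $R_0=u$ and $c_0=t$. Write $1-c_i=b_i/p$ with positive
integers $b_i,p$, and note that $b=\min_{i\geq0}b_i>p/2$. For $M\geq1$,
consider the polynomial
$$\Psi=g+\sum_{j=1}^M\Big(\lambda_j\sigma_j^p
+\sum_{i=0}^k\lambda_{ij}\sigma_j^{b_i}R_i\Big),$$
in which $\sigma_j,\lambda_j,\lambda_{ij}$ are new variables.

\smallskip
\emph{Step 1. We show that $\me_0(\Psi)\leq A+t+M/p$.}
For $K\geq2$, let $\Theta$ be obtained from $\Psi$ by substituting
$\lambda_{ij}=\mu_{ij}^K$ for all $i\geq1$. Give $\sigma_j$ weight $1/p$,
give $\mu_{ij}$ weight $1/K$, and give $\lambda_j,\lambda_{0j}$ positive
weights tending to $0$. Admissibility of $(u,t)$ yields
\begin{equation}\label{beta}
\beta:=\me_0(\Theta)\leq A+t+M/p+kM/K.
\end{equation}

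Let $\Lambda$ be the subspace defined by $\lambda_{0j}=\mu_{ij}=0$. Then
$\Theta|_\Lambda=g+\sum\lambda_j\sigma_j^p$ is reduced. We have
$\sigma^l\in\Vt^{(l+1)/p}(\lambda\sigma^p)$, by (V1) for $l<p$ and then by
(V2) for all $l$. Let $S$ be a monomial of degree $l$ in the $\sigma_j$, let
$R\in\Vt^{\alpha+a}(g)$ be a polynomial, and put $\gamma=\alpha+a+(M+l)/p$.
By (V3) and (V4), there is a polynomial $W$ with $W(0)\neq0$ such that
\begin{equation}\label{lift}
WSR\in\Vt^\gamma(\Theta)+(\Theta)+(\lambda_{0j},\mu_{ij})
\end{equation}
in the polynomial ring.

The function $\Theta$ is invariant under the $\CC^*$-action for which
$\sigma_j$, $\lambda_j$, $\lambda_{0j}$, $\mu_{ij}$ have degrees $K$, $-Kp$,
$-Kb_0$, $-b_i$, and $y,u$ have degree $0$. It is also invariant under
multiplication of each $\mu_{ij}$ by a $K$th root of unity. These symmetries
preserve the three ideals in \eqref{lift}, so we may project onto the
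character of $S$.

Let $\ms=(\sigma_1,\ldots,\sigma_M)$. A monomial with this character lies in
$\ms^l$. If it also vanishes on $\Lambda$, then it is divisible by some
$\lambda_{0j}$ or $\mu_{ij}^K$, and so it lies in $\ms^{l+b}$. At the origin
we therefore have
$$SR\in\Vt^\gamma(\Theta)+\Theta\,\ms^l+\ms^{l+b}.$$
Taking $R=1$ and $a=0$, Nakayama's lemma gives
$\ms^l\subset\Vt^{\alpha+(M+l)/p}(\Theta)$ for all $l$. By (V2) and the
inequality $b/p>1/2$, it follows that $SR\in\Vt^\gamma(\Theta)$ whenever
$a\leq1/2$. In particular,
$$\partial\Theta/\partial\mu_{ij}=K\mu_{ij}^{K-1}\sigma_j^{b_i}R_i
\in\Vt^{\alpha+a_i-c_i+M/p+1}(\Theta).$$
For large $K$, this index exceeds $\beta+1$ by \eqref{beta}.

Lemma~\ref{invariance} now gives points arbitrarily close to the origin at
which all $\mu_{ij}$ are nonzero and $\Theta$ has minimal exponent at most
$\beta$. The substitution $\lambda_{ij}=\mu_{ij}^K$ is \'etale at such
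points, so $\me_0(\Psi)\leq\beta$ by (V5). Let $K\to\infty$.

\smallskip
\emph{Step 2. We verify the hypothesis of Lemma~\ref{criterion} for
$Q_i=R_i(y,0)$.}
Replace $(u,\lambda_{0j})$ by $(su,s^{-1}\lambda_{0j})$ and let $s\to0$. Then
$\Psi$ degenerates to
$$\Psi_0=f+\sum_{j=1}^M\Big(\lambda_j\sigma_j^p+\lambda_{0j}\sigma_j^{b_0}u
+\sum_{i=1}^k\lambda_{ij}\sigma_j^{b_i}Q_i\Big),$$
and $\me_0(\Psi_0)\leq A+t+M/p$ by (V5).

Given $0<\eps<1$ and $U$, put $\eps_1=\eps/(8p)$, and fix $M$ such that
$M\eps_1>A+t+1$. By (V6), there are a test function $\varphi$, supported over
$U$, and a sequence $\tau\to\infty$ such that
$$\Big|\int E(\tau\Psi_0)\varphi\Big|\geq\rho^{-2(A+t+M/p)-\eps_1}.$$
After integration in the variables $\lambda$, this integral becomes
$$\int E(\tau f)\,\widehat\varphi\big(y,u,\sigma;\ \tau\sigma_j^p,\
\tau\sigma_j^{b_0}u,\ \tau\sigma_j^{b_i}Q_i(y)\big)\,dy\,du\,d\sigma.$$
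Here the partial Fourier transform $\widehat\varphi$ is a Schwartz function
with compact support in $(y,u,\sigma)$.

Write $|\sigma|=\max_j|\sigma_j|$. The region $|\sigma|<\rho^{-1/p-\eps_1}$
has volume $O(\rho^{-2M/p-2M\eps_1})$, so it is negligible by the choice of
$M$. The region $|\sigma|>\rho^{-1/p+\eps_1/M}$ is negligible by the decay of
$\widehat\varphi$. For the remaining $\sigma$ we have
\begin{equation}\label{scale}
\rho^{-p\eps_1}\leq\rho^{1-c_i}|\sigma|^{b_i}\leq\rho^{p\eps_1}
\qquad(0\leq i\leq k).
\end{equation}
Hence the region $|u|>\rho^{-t+2p\eps_1}$ is negligible too. The pairs
$(u,\sigma)$ that are left fill a volume
$O(\rho^{-2t-2M/p+(4p+2)\eps_1})$. For one of them, the integral over $y$
must therefore have absolute value at least a constant times
$\rho^{-2A-(4p+3)\eps_1}$. For this pair, put
$$a_\tau(y,q)=\chi(\rho^{-2p\eps_1}q)\,
\widehat\varphi\big(y,u,\sigma;\ \tau\sigma_j^p,\ \tau\sigma_j^{b_0}u,\
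\tau\sigma_j^{b_i}\rho^{-c_i}q_i\big),$$
where $\chi$ is a test function equal to $1$ near $0$. By \eqref{scale}, the
factor $\chi$ changes the integral by a rapidly decreasing amount, and
conditions (i)--(iii) hold for large $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Put $\gamma=A-N/d$ and $\delta=\frac1{d-1}-\frac1d$. By \eqref{reduction}, it
is enough to show that $\gamma\geq\delta/2$. Suppose that $\gamma<\delta/2$.

Call a rational number $\eta\in(0,1/d)$ \emph{good} if one can choose, for
each monomial $P$ in $y$ with $1\leq\deg P\leq d/2$, a polynomial
$$Q_P=P+(\text{terms of lower degree})$$
such that the family $(Q_P,\ \deg(P)/d-\eta)$ is $A$-admissible for $f$.

Suppose that $g(y,0)=f$, that $(u,t)$ is $(A+t)$-admissible for $g$ with
$t<1/2$, and that $g$ is as in Lemma~\ref{monic} in the coordinates
$(x,u)=(y-u\omega,u)$, for some $\omega\in\CC^N$. That lemma and
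Proposition~\ref{key} show that $\gamma+t-1/e\geq0$, and that
\begin{equation}\label{good}
\text{every rational $\eta$ with $\gamma+t-1/e<\eta<1/d$ is good.}
\end{equation}
By $(*)$ for the empty family, this applies to $g=f+u^d$, with $e=d$ and $t$
slightly larger than $1/d$. Hence good numbers exist, and their infimum
$\eta_0$ satisfies
\begin{equation}\label{first}
\eta_0\leq\gamma.
\end{equation}

We next construct such a $g$ with $e=d-1$. Take a good $\eta<\delta/2$, with
its family $(Q_P)$, and a rational number $t$ such that
$$1/d+2\eta<t<1/(d-1).$$
Say that a polynomial has \emph{weight at least $c$} if it is a linear
combination of products of $u$ and the $Q_P$, each of weight at least $c$.
Every monomial of degree at most $d-1$ is a product of two monomials of
degree at most $d/2$. Replace each nonconstant factor $P$ by $Q_P$, and
extend linearly. This attaches to every form $P$ of degree $j\leq d-1$ a
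polynomial $\widetilde P=P+(\text{terms of lower degree})$ of weight at least
$j/d-2\eta$.

For a general $\omega\in\CC^N$, write
$f_d(y-u\omega)=\sum_{j=0}^du^jP_j(y)$ and put
$$g_0=f+\sum_{j=1}^du^j\widetilde P_j.$$
The $j$th term of the sum has weight at least $1+j(t-1/d)-2\eta>1$. The
degree $d$ part of $g_0$ is $f_d(x)$, where $x=y-u\omega$. Thus $g_0$ is as
in Lemma~\ref{monic}, with $e=d-1$, provided that its coefficient $\kappa$ of
$u^{d-1}$ in the coordinates $(x,u)$ is nonzero. There are two cases.

If $Q_P=P$ for all $P$, then $g_0=f_d(x)+(f-f_d)(y)$. Hence
$\kappa=f_{d-1}(\omega)\neq0$, and we take $g=g_0$.

Otherwise, let $P$ be a monomial of minimal degree $j$ such that
$R=Q_P-P\neq0$. We have $j\geq2$, since $Q_P(0)=0$. By minimality, $P$ is a
product of two members of the family, so $R$ has weight at least
$j/d-2\eta$. Its degree $l$ is at most $j-1$. Therefore $u^{d-1-l}R$ has
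weight at least
$$1+(d-1-l)(t-1/d)-2\eta>1.$$
Its coefficient of $u^{d-1}$ in the coordinates $(x,u)$ is the value at
$\omega$ of the top degree part of $R$, which is nonzero. We take
$g=g_0+\lambda u^{d-1-l}R$ for a general $\lambda\in\CC$.

In both cases $g(y,0)=f$, and $(u,t)$ is $(A+t)$-admissible for $g$ by $(*)$.
Now \eqref{good} gives $\eta_0\leq\gamma+t-1/(d-1)$. Letting
$\eta\to\eta_0$ and $t\to1/d+2\eta_0$, we obtain
$\eta_0\leq\gamma+2\eta_0-\delta$. By \eqref{first}, this implies
$\delta\leq\gamma+\eta_0\leq2\gamma$, a contradiction.
\end{proof}

\section{Log canonical threshold computations}

We keep the notation $Y,o,f,m,A$. We refer to \cite{La} for multiplier
ideals, Nadel vanishing and inversion of adjunction. We abbreviate log
canonical to lc and Kawamata log terminal to klt, and we write $a(v)$ for the
log discrepancy of a divisorial valuation $v$. Three known results will be
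used.

\begin{enumerate}
\item[(L1)] Let $S\subset\PP^k$ be a smooth hypersurface of degree $d$, with
$k\geq2$. An effective $\QQ$-divisor $\Delta$ on $S$ that is $\QQ$-linearly
equivalent to a hyperplane section has multiplicity at most $1$ outside a
finite set (Pukhlikov \cite{Pu}).
\item[(L2)] In the same setting, $(S,\min\{1,\frac{k-1}d\}\Delta)$ is lc
(Cheltsov \cite{Ch1}).
\item[(L3)] Let $P$ be a form with threshold $c$, and let $e$ be the
codimension in affine space of the non-klt locus of
$c\cdot\operatorname{div}(P)$. Then $c\deg P\geq e$, and if equality holds,
$P$ is a polynomial in $e$ linear forms (de~Fernex, Ein and Musta\c{t}\u{a}
\cite{dFEM}).
\end{enumerate}

\begin{lemma}\label{nadel}
Let $\Delta$ be an effective $\QQ$-divisor on $\PP^k$ that is lc outside a
finite set. If $\deg\Delta\leq k$, then $\Delta$ is lc. If
$\deg\Delta\leq k+1$, then $\Delta$ has at most one non-lc point, and
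$a(v)+v(\mm_x)\geq v(\Delta)$ for every divisorial valuation $v$ centered at
a point $x$.
\end{lemma}

\begin{proof}
Let $\deg\Delta\leq k+j$, with $j\in\{0,1\}$. The multiplier ideal
$\mathcal J$ of $(1-\eps)\Delta$ defines a finite scheme, and
$H^1(\mathcal J(j-1))=0$ by Nadel vanishing. This scheme therefore has length
at most $h^0(\OO(j-1))=j$. Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{arcs}
Let $h=h_m+h_{m+1}+\cdots$ be a polynomial with $\lct_0(h)<1$. Let $v$ be a
divisorial valuation centered at $0$ that computes this threshold, normalized
by $v(h)=1$. Then $v(h_m)\geq\min\{1,(m+2)v(\mm)\}$.
\end{lemma}

\begin{proof}
Suppose not, and put $c=\lct_0(h)$. By \cite{ELM}, for sufficiently divisible
$e$ there is an irreducible closed cylinder $C$ in the arc space, of
codimension $ce$, whose generic order of vanishing is $ev$. We may assume
that $l=e-ev(h_m)-1\geq1$. Let $\gamma(t)$ be a general arc in $C$, and let
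$\zeta=1+st^l$ with $s\in\CC^*$. Then
$$\zeta^{-m-1}h(\zeta\gamma)
=h(\gamma)+\sum_{j\geq m}(\zeta^{j-m-1}-1)h_j(\gamma).$$
The term $j=m$ has order $e-1$ and the term $j=m+1$ vanishes. All other terms
have order at least $e$. Thus $\ord h(\zeta\gamma)=e-1$.

The closure of the union of the sets $(1+st^l)C$, for $s\in\CC$, is therefore
an irreducible cylinder strictly containing $C$. It has codimension at most
$ce-1$. On the other hand, its arcs are centered at $0$ and $h$ has order at
least $e-1$ along them, so its codimension is at least $c(e-1)$ by
\cite{ELM}. This contradicts $c<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $\gamma_0=\frac{d-2}{d(d-1)^2}$, and note that $\gamma_0<1/d^2$. Assume
that $A\leq N/d+\gamma_0$. Then $A<1$, so $A=\lct_0(f)$. We will show that
$A=N/d+\gamma_0$ and that $Y$ has an equation of the form \eqref{extremal}.
By \eqref{reduction}, this proves the inequality in the theorem.

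In the hyperplane at infinity $\PP^{N-1}$, let $S=\operatorname{div}(f_d)$
and $D=\frac1m\operatorname{div}(f_m)$. Then $S+D$ is lc outside a finite
set. This is trivial for $N=2$. For $N\geq3$, $S$ is irreducible of degree
$d>m$, so it is not a component of $D$. The claim then follows from (L1) and
inversion of adjunction along $S$, and from $\deg D=1$ away from $S$.

\smallskip
\emph{Step 1. We show that $m=d-1$.}
Suppose that $m\leq d-2$. Let $\widehat D\subset\PP^N$ be the cone over $D$
with vertex $o$. By inversion of adjunction, the non-lc locus of
$Y+\widehat D$ meets the hyperplane at infinity in a finite set, so it has
dimension at most $1$. If $H$ is a general hyperplane through $o$, it follows
that $(Y+\widehat D)|_H$ is lc outside a finite set.

Write $A'=\lct_0(f|_H)=(N-1)/d+\gamma'$. Since $A'\leq A<1$ and $Y\cap H$ is
smooth away from $o$, this threshold is computed by a valuation $v$ centered
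at $o$. Normalize it by $v(f|_H)=1$. Apply Lemma~\ref{nadel} on $H$ to the
restrictions of $\frac NdY$, of $\widehat D+\frac{N-2}dY$, and of
$\widehat D+\frac{N-1}dY$. This gives, in turn,
$$\gamma'\geq\frac1d-v(\mm),\qquad
\gamma'\geq v(\widehat D)-\frac1d,\qquad
\gamma'\geq v(\widehat D)-v(\mm).$$
Let $w=\min\{v(\mm),1/d\}$. Since $m+2\leq d$, Lemma~\ref{arcs} gives
$v(\widehat D)\geq(m+2)w/m$. The last two inequalities then give
$\gamma'\geq2w/m$, and the first gives $w\geq1/d-\gamma'$. Hence
$$\gamma'\geq\frac2{d(m+2)}\geq\frac2{d^2}.$$

Now let $v_1$ be a valuation centered at $o$ that computes $A$, with
$v_1(f)=1$. By inversion of adjunction, $H+A'Y$ is lc at $o$, so
$A\geq A'+v_1(\mm)$. Lemma~\ref{nadel} for $\frac{N+1}dY$ gives
$A+v_1(\mm)\geq(N+1)/d$. Adding these, we get
$A\geq N/d+\gamma'/2\geq N/d+1/d^2$, a contradiction.

\smallskip
\emph{Step 2. We show that $A=N/d+\gamma_0$.}
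We now have $f=f_{d-1}+f_d$. The hypersurfaces $f_{d-1}+sf_d=0$, for
$s\neq0$, are isomorphic by rescaling. Hence $A$ is the threshold of the
ideal $(f_{d-1},f_d)$. For $0\leq\theta\leq1$, put
$\Delta_\theta=\theta D+\frac{N-\theta}dS$. If $\Delta_\theta$ is lc, then so
is its affine cone, because $\deg\Delta_\theta=N$. In that case
\begin{equation}\label{theta}
A\geq\frac\theta{d-1}+\frac{N-\theta}d=\frac Nd+\frac\theta{d(d-1)}.
\end{equation}

The divisor $\Delta'=D+\frac{N-2}dS$ is lc by Lemma~\ref{nadel}. The divisor
$\Delta''=\frac{N-2}dD+S$ is lc by (L2) and inversion of adjunction, or
trivially if $N=2$. For $\theta_0=\frac{d-2}{d-1}$, the coefficients of
$\Delta_{\theta_0}$ add up to $1+\frac{N-2}d$, and
$\frac{N-2}d<\theta_0<1$. Thus $\Delta_{\theta_0}$ lies strictly between
$\Delta'$ and $\Delta''$. It is therefore lc, and \eqref{theta} gives
$A\geq N/d+\gamma_0$.

\smallskip
\emph{Step 3. We determine $Y$.}
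By \eqref{theta}, $\Delta_\theta$ is not lc for $\theta>\theta_0$. Hence some
divisorial valuation $v$ satisfies $a(v)=v(\Delta_{\theta_0})$. Then
$a(v)=v(\Delta')=v(\Delta'')$, and so $v(D)=v(S)>0$. Since $S+D$ is lc
outside a finite set, all lc centers of $\Delta'$ contained in $S$ lie in
that set. In particular, $v$ is centered at a point of $S\cap D$.

We claim that $D$ is not klt. This is clear if $N=2$, since then
$\Delta'=D$. If $N\geq3$ and $D$ were klt, then the non-klt locus of
$\Delta'$ would be finite and nonempty. As $\deg\Delta'=N-1$, (L3) would show
that $\Delta'$ is a cone. This is impossible, because $S$ is smooth.

By (L3) again, we may now assume that $f_{d-1}=y_1^{d-1}$. Put
$B=f_d|_{y_1=0}$. If $N=2$, then the point $D$ lies on $S$, so $B=0$. If
$N\geq3$, inversion of adjunction for $\Delta'$ along $D$ gives
$\lct(B)\leq(N-2)/d$. The singular locus of $B$ meets
$\partial f_d/\partial y_1=0$ only at the origin, so it has dimension at most
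$1$. By the theorem of \cite{EM} recalled in the Introduction, $B$ is a
polynomial in $N-2$ linear forms. Thus $Y$ has an equation of the form
\eqref{extremal}.

\smallskip
\emph{Step 4. We determine $Z$ in the case of equality.}
Suppose that $\lct(Z)=N/d+\gamma_0$. By \eqref{reduction}, the preceding
steps apply to some point $o$, which comes from an $r$-dimensional component
$W$ of $\Sing(Z)$. Since $L$ is general, $Y$ has the same threshold at all
points of $\PP(W\cap L)$. By Lemma~\ref{nadel}, at most one point of $Y$ has
threshold less than $(N+1)/d$. Hence $W$ is a linear space, along which $Z$
has generic multiplicity $d-1$. We may thus write
$$F=\sum_{i=1}^rz_iG_i(x_1,\ldots,x_N)+G_0(x_1,\ldots,x_N).$$
By Step~3, a general linear combination of $G_1,\ldots,G_r$ is the $(d-1)$st
power of a linear form. The Veronese variety contains no line, so these forms
are proportional. Therefore $F$ is a polynomial in $N+1$ linear forms, and it
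has the form \eqref{extremal} because $F|_L$ does.

The converse follows from the next proposition.
\end{proof}

\begin{proposition}\label{sharp}
Let $N\geq2$, $d\geq3$ and $\alpha=\frac Nd+\frac{d-2}{d(d-1)^2}$. Every form
\eqref{extremal} has log canonical threshold at most $\alpha$. Moreover,
$$F=x_0x_1^{d-1}+x_1x_2^{d-1}+x_3^d+\cdots+x_N^d$$
has singular locus of codimension $N$ and minimal exponent $\alpha$.
\end{proposition}

\begin{proof}
Give $x_0$ weight $0$, $x_1$ weight $\frac1{d-1}$, $x_2$ weight
$\frac{d-2}{(d-1)^2}$, and $x_3,\ldots,x_N$ weight $\frac1d$. These weights
add up to $\alpha$, and every monomial in \eqref{extremal} has weight at
least $1$. The corresponding monomial valuation gives the first assertion.

The displayed form is singular exactly along $x_1=\cdots=x_N=0$. On $x_0=1$
it has an isolated singularity, which is weighted homogeneous of degree $1$
for the above weights. The minimal exponent of such a singularity is the sum
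of the weights. Since $\alpha<(N+1)/d$, we conclude by (V5) and
Lemma~\ref{euler}.
\end{proof}

\end{document}
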